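\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\FF{\mathcal F}
\def\GG{\mathcal G}

\title[Strong stability without shifting]{A short proof of the strong stability of 3-wise $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A family of subsets of an $n$-element set is $3$-wise $t$-intersecting if
every three of its members share at least $t$ elements. Its measure is its
total weight, where a set $G$ weighs $p^{|G|}(1-p)^{n-|G|}$.

Tokushige proved the following for $\delta>0$, $t>t_0(\delta)$ and
$0<p\leq 2/(\sqrt{4t+9}-1)$. If such a family has measure at least
$(\frac12+\delta)p^t$, then either its members have $t$ elements in common, or
there is a $(t+3)$-element set from which each member misses at most one
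element. We give a short proof from first principles. It uses neither shifting
nor any theorem of Erd\H os--Ko--Rado type.
\end{abstract}
\maketitle

\section{Introduction}
Let $0<p<1$ and $q:=1-p$. The \emph{$p$-biased measure} of a family $\GG$ of
subsets of a finite set $X$ is
\[
\mu_p(\GG:X):=\sum_{G\in\GG}p^{|G|}q^{|X\setminus G|},
\]
and we omit $X$ when it is $[n]:=\{1,\ldots,n\}$. We call $\GG$
\emph{$r$-wise $t$-intersecting} if every $r$ of its members, repetitions
allowed, share at least $t$ elements. The symbol $\subset$ allows equality,
and a \emph{copy} of a family is its image under a permutation of $[n]$.

For $r=2$ and $p<\frac1{t+1}$, the measure is maximized by the family of all
sets containing a fixed $t$-element set. Friedgut \cite{Friedgut} showed that
a family of nearly maximum measure differs from such a family in a set of
small measure, and Ellis, Keller and Lifshitz \cite{EKL} obtained sharper
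estimates. One cannot conclude that it is a subfamily of an optimal family.

For $r=3$ the basic examples are the Frankl families
\[
\FF_i^t:=\{F\subset[n]:|[t+3i]\setminus F|\leq i\}\qquad(t+3i\leq n).
\]
We have $\mu_p(\FF_0^t)=p^t$, and $\FF_1^t$ overtakes $\FF_0^t$ when $p$ passes
\[
p_0=p_0(t):=\frac2{\sqrt{4t+9}-1}.
\]
Tokushige \cite{Tmax} showed that $\FF_0^t$ is optimal for $t\geq15$ and
$p\leq p_0$. He then proved that here, unlike the case $r=2$, large measure
does force containment.

\begin{thm}[{\cite[Theorem 5]{Tstab}}]\label{main}
Given $\delta>0$, there is $t_0$ with the following property. Let $t>t_0$ and
$0<p\leq p_0(t)$. Then every $3$-wise $t$-intersecting family
$\GG\subset2^{[n]}$ with $\mu_p(\GG)\geq(\frac12+\delta)p^t$ is contained in a
copy of $\FF_0^t$ or $\FF_1^t$.
\end{thm}

The constant $\frac12$ cannot be lowered, since
$\mu_{p_0}(\FF_2^t)/p_0^t\to\frac12$ as $t\to\infty$. Recently Kupavskii and
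Shubin \cite{KS} determined the maximum measure for all $r$, $t$ and
$p\leq\frac12$. For $p=\frac12$ and $r\geq3$, Ma \cite{Ma} also determined the
maximum, and showed that every family close enough to it lies in an optimal
one. Both papers use shifting, and these results do not give the threshold in
Theorem~\ref{main}.

The proof in \cite{Tstab} enlarges $\GG$ to a maximal family and shifts it. Two
lemmas show that containment in $\FF_0^t$ or $\FF_1^t$ can be traced back
through the shifts. The shifted family is then estimated separately in five
ranges of a parameter, using the exact biased Erd\H os--Ko--Rado theorem for
$2$-wise $t$-intersecting families and a random walk bound.

In this note we work with $\GG$ itself. We take a smallest intersection $S$ of
two members, write $|S|=t+h$, and sort the members by their \emph{holes}
$S\setminus G$. The case $h=0$ is immediate. If $h=1$, then either the measure
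is $o(p^t)$, or four members of $\GG$ exhibit the $(t+3)$-element set that we
are looking for. All $h\geq2$ are covered by the single inequality
\[
\mu_p(\GG)\leq\frac{(tp^2/q+2hp)^h}{h!}\,p^t,
\]
in which $tp^2/q\leq1+o(1)$, so that the constant $\frac12$ appears as $1/2!$.
The only tool is Lemma~\ref{cross}, which we prove by a short induction.

Sorting by holes is an old idea. It is used for shifted families in
\cite{Tstab}, where it is traced to \cite{Frankl,Trev}, and the smallest
intersection of two members appears there too. Frankl and Wang
\cite[Section~4]{FW} split shifted uniform families according to this
intersection, and use the cross intersecting property of the pieces as we do.
Our contribution is Lemmas~\ref{one} and~\ref{all}, which make shifting
unnecessary.

\section{Preliminaries}
From now on $0<p\leq\frac12$, and
\[
\alpha:=p/q\leq1,\qquad u:=tp\alpha,\qquad f(h):=\frac{(u+2hp)^h}{h!}.
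\]

\subsection{Two numerical facts}
The number $p_0$ satisfies $(t+2)p_0^2=1+p_0$. Hence
\begin{equation}\label{eq:u}
u\leq\frac{1+p_0}{1-p_0}\qquad\text{for }p\leq p_0.
\end{equation}
Also, for $h\geq1$, the inequality $(1+1/h)^h<e$ gives
\begin{equation}\label{eq:ratio}
\frac{f(h+1)}{f(h)}=\Big(\frac u{h+1}+2p\Big)\Big(1+\frac{2p}{u+2hp}\Big)^h
<e\Big(\frac u{h+1}+2p\Big).
\end{equation}

\subsection{An inequality for cross intersecting families}
Families $\cA$ and $\cB$ are \emph{cross $k$-intersecting} if $|A\cap B|\geq k$
for all $A\in\cA$ and $B\in\cB$. The next bound is known from Frankl's random
walk method, see e.g.\ \cite{FLST}. We prove it by removing one coordinate at a
time, in the manner of Frankl and R\"odl \cite{FR} and Talagrand \cite{Tal}.

\begin{lemma}\label{cross}
Let $k\geq0$ be an integer. If $\cA,\cB\subset2^X$ are cross $k$-intersecting,
then $\mu_p(\cA:X)\,\mu_p(\cB:X)\leq\alpha^{2k}$.
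\end{lemma}

\begin{proof}
We use induction on $|X|$. The claim is trivial if $k=0$ or $X=\emptyset$, so
let $k\geq1$ and $x\in X$. Let $a_1$ and $a_0$ be the measures on
$X\setminus\{x\}$ of $\{A\setminus\{x\}:x\in A\in\cA\}$ and
$\{A:x\notin A\in\cA\}$, and define $b_1$ and $b_0$ likewise. By induction
$a_1b_1\leq\alpha^{2k-2}$, while $a_0b_0$, $a_0b_1$ and $a_1b_0$ are at most
$\alpha^{2k}$.

We have to bound $(pa_1+qa_0)(pb_1+qb_0)$. This is a convex combination of the
four products, so we are done if $a_1b_1\leq\alpha^{2k}$. Otherwise
$\alpha^{2k}=z^2a_1b_1$ for some $z$ with $\alpha\leq z<1$. Then
$a_0\leq z^2a_1$ and $b_0\leq z^2b_1$. Since
$z-(p+qz^2)=q(z-\alpha)(1-z)\geq0$, we get
\[
(pa_1+qa_0)(pb_1+qb_0)\leq(p+qz^2)^2a_1b_1\leq z^2a_1b_1=\alpha^{2k}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
The theorem comes from the following statement, in which $t$ need not be large.

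\begin{prop}
Let $t\geq2$ and $0<p\leq\frac12$. Every $3$-wise $t$-intersecting family
$\GG\subset2^{[n]}$ satisfies at least one of the following.
\begin{itemize}
\item[(i)] $\GG$ is contained in a copy of $\FF_0^t$ or $\FF_1^t$.
\item[(ii)] $\mu_p(\GG)/p^t\leq4p+u\alpha$.
\item[(iii)] $\mu_p(\GG)/p^t\leq f(h)$ for some integer $h\geq2$.
\end{itemize}
\end{prop}

To deduce Theorem~\ref{main}, let $t\to\infty$. Uniformly in $p\leq p_0(t)$ we
have $p\to0$ and, by \eqref{eq:u}, $u\leq1+o(1)$. So the bound in (ii) tends to
$0$. As $e<3$, \eqref{eq:ratio} shows that for large $t$ the function $f$
decreases on $h\geq2$. So the bound in (iii) is at most
$f(2)=\frac12(u+4p)^2\leq\frac12+o(1)$. Thus, for $t>t_0(\delta)$, a family
with $\mu_p(\GG)\geq(\frac12+\delta)p^t$ must satisfy (i).

\medskip
We now prove the Proposition. We may assume that $\GG\neq\emptyset$. Let $S$ be
an intersection of two members of $\GG$ of the smallest possible size, and
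write $|S|=t+h$, where $h\geq0$. Every $G\in\GG$ has at least $t$ elements in
$S$, so its hole $S\setminus G$ has size at most $h$. In particular, (i) holds
if $h=0$. For $D\subset S$ put
\[
\GG_D:=\{G\setminus S:G\in\GG,\ S\setminus G=D\},\qquad
m(D):=\mu_p(\GG_D:[n]\setminus S).
\]
Then
\begin{equation}\label{eq:sum}
\frac{\mu_p(\GG)}{p^t}=\sum_{D\subset S,\ |D|\leq h}p^{h-|D|}q^{|D|}m(D).
\end{equation}
Two members with holes $D$ and $E$ share at least $|S|$ elements, and exactly
$|S|-|D\cup E|$ of these are in $S$. Hence $\GG_D$ and $\GG_E$ are cross
$|D\cup E|$-intersecting, and Lemma~\ref{cross} gives
\begin{equation}\label{eq:key}
m(D)\,m(E)\leq\alpha^{2|D\cup E|}\qquad\text{for all }D,E\subset S.
\end{equation}
The next two lemmas deal with $h=1$ and $h\geq2$, and complete the proof.

\begin{lemma}\label{one}
If $h=1$, then $\GG$ is contained in a copy of $\FF_1^t$, or
$\mu_p(\GG)/p^t\leq4p+u\alpha$.
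\end{lemma}

\begin{proof}
By \eqref{eq:key} with $D=E$, we have $m(\{x\})\leq\alpha$ for every $x\in S$.
Call $x$ \emph{heavy} if $m(\{x\})>\alpha^3$. If at most three points are
heavy, then \eqref{eq:sum} gives
\[
\mu_p(\GG)/p^t\leq p+q\big(3\alpha+(t-2)\alpha^3\big)\leq4p+u\alpha.
\]

Suppose that $x_1,\ldots,x_4$ are distinct heavy points. The families
$\GG_{\{x_1\}}$ and $\GG_{\{x_2\}}$ are cross $2$-intersecting, but by
Lemma~\ref{cross} they are not cross $3$-intersecting. The same is true of
$\GG_{\{x_3\}}$ and $\GG_{\{x_4\}}$. So there are $G_j\in\GG$ with holes
$\{x_j\}$, and $2$-element sets $T,T'$ disjoint from $S$, such that
\[
G_1\cap G_2=(S\setminus\{x_1,x_2\})\cup T,\qquad
G_3\cap G_4=(S\setminus\{x_3,x_4\})\cup T'.
\]
For $j=3,4$ the set $G_1\cap G_2\cap G_j$ has only $t-2$ elements in $S$, which
forces $T\subset G_j$. Therefore $T'=T$.

Let $U:=S\cup T$, so $|U|=t+3$. Each of
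\[
U\setminus T,\qquad U\setminus\{x_1,x_2\},\qquad U\setminus\{x_3,x_4\}
\]
has size $t+1$ and is the intersection of two members of $\GG$, so no member of
$\GG$ misses two of its points. Two points cannot meet three disjoint pairs, so
any two points of $U$ lie together in one of these sets. Hence
$|U\setminus G|\leq1$ for all $G\in\GG$.
\end{proof}

\begin{lemma}\label{all}
For every $h\geq1$ we have $\mu_p(\GG)/p^t\leq f(h)$.
\end{lemma}

\begin{proof}
Among the subsets of $S$ of size at most $h$, let $E$ maximize
$m(E)/\alpha^{2|E|}$. For $|D|\leq h$, this choice and \eqref{eq:key} give
\[
m(D)^2\leq\alpha^{2|D|-2|E|}m(D)\,m(E)\leq\alpha^{2|D|+2|D\setminus E|}.
\]
Thus $m(D)\leq\alpha^{|D|+|D\setminus E|}$, and this remains true when we
enlarge $E$ to an $h$-element subset of $S$. Put $w(x):=p$ for $x\in E$ and
$w(x):=p\alpha$ for $x\in S\setminus E$. Then
\begin{equation}\label{eq:w}
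q^{|D|}m(D)\leq\prod_{x\in D}w(x),\qquad\sum_{x\in S}w(x)=u+hp.
\end{equation}
The sum of these products over all $i$-element sets $D\subset S$ is at most
$(u+hp)^i/i!$. By \eqref{eq:sum} and $(h-i)!\leq h^{h-i}$, we obtain
\begin{equation}\label{eq:binom}
\begin{split}
\frac{\mu_p(\GG)}{p^t}&\leq\sum_{i=0}^hp^{h-i}\frac{(u+hp)^i}{i!}\\
&\leq\frac1{h!}\sum_{i=0}^h\binom hi(hp)^{h-i}(u+hp)^i=f(h).
\end{split}
\end{equation}
This proves the lemma.
\end{proof}

\section{Concluding remarks}
The proof of Theorem~\ref{main} is complete. We add that the argument of
Lemma~\ref{one} works for every $h$, with the following consequences.

\begin{thm}\label{ext}
Let $\GG\subset2^{[n]}$ be a $3$-wise $t$-intersecting family.
\begin{itemize}
\item[(i)] If $t\geq238$, $p\leq p_0(t)$ and $\mu_p(\GG)\geq\frac12p^t$, then
$\GG$ is contained in a copy of $\FF_0^t$, $\FF_1^t$ or $\FF_2^t$.
\item[(ii)] For every $K>0$ there is $C$, depending only on $K$, such that if
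$p\leq\frac1{10}$, $tp^2\leq K$ and $\mu_p(\GG)>Cp^{t+1}$, then $\GG$ is
contained in a copy of some $\FF_i^t$.
\end{itemize}
\end{thm}

Part (i) sharpens the explicit Proposition of \cite{Tstab}, which assumes
$t\geq241$ and places only a shifted version of the family in $\FF_2^t$.
Part (ii) covers the whole range $p=O(1/\sqrt t)$ for large $t$, and not only
$p\leq p_0$.

\begin{proof}
We keep the notation of Section~\ref{sec:proof}, and may assume that $h\geq1$.
Put $y:=u+2hp$. We claim that $\GG$ is contained in a copy of $\FF_h^t$, or
\begin{equation}\label{eq:g}
\frac{\mu_p(\GG)}{p^t}\leq g(h):=\frac{y^{h-1}}{(h-1)!}
\Big(p+(hp+2h^2p\alpha)+\frac{\alpha y}h\Big).
\end{equation}
Call an $h$-element set $D\subset S$ \emph{heavy} if $m(D)>\alpha^{2h+1}$.

Suppose that there are $2h+2$ pairwise disjoint heavy sets. Group them into
pairs, with unions $P_1,\ldots,P_{h+1}$. By Lemma~\ref{cross}, the sets of the
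$j$th pair are the holes of two members of $\GG$ with intersection
$(S\setminus P_j)\cup T_j$, where $T_j\cap S=\emptyset$ and $|T_j|=2h$. A member
chosen for another pair has only $t-2h$ elements in $S\setminus P_j$, so it
contains $T_j$. Thus all the $T_j$ are equal to one set $P_0$. Let
$U:=S\cup P_0$, so $|U|=t+3h$. Each $U\setminus P_j$, $0\leq j\leq h+1$, is an
intersection of two members and has size $t+h$, so every $G\in\GG$ misses at
most $h$ of its points. Any $h+1$ points of $U$ avoid some $P_j$, and hence
$|U\setminus G|\leq h$ for all $G\in\GG$.

Otherwise the union $W$ of a maximal collection of disjoint heavy sets meets
every heavy set, and $|W|\leq h+2h^2$. Then
$\sum_{x\in W}w(x)\leq hp+2h^2p\alpha$, so by \eqref{eq:w} the heavy sets
contribute at most $(hp+2h^2p\alpha)y^{h-1}/(h-1)!$ to \eqref{eq:sum}. The
other $h$-element sets contribute at most
$\binom{t+h}h\alpha(p\alpha)^h\leq\alpha y^h/h!$. The smaller sets contribute
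at most $py^{h-1}/(h-1)!$, by the computation in \eqref{eq:binom}. This proves
the claim.

In (i) we have $p\leq p_0\leq\frac1{15}$, so $\alpha\leq\frac1{14}$ and
$u\leq\frac87$. Then $f(4)<0.33$, and $f$ decreases on $h\geq4$ by
\eqref{eq:ratio}. For $h=3$ the first sum in \eqref{eq:binom} is less than
$0.48$. Hence $h\leq2$. Since $g(1)<0.24$ and $g(2)<0.41$, the claim gives (i).

In (ii) we have $\alpha\leq2p$ and $y\leq Y:=2K+h/5$. Moreover,
\[
\frac{Y^{h-1}}{(h-1)!}\leq\frac{5Y^h}{h!}\leq
5\Big(\frac{2eK}h+\frac e5\Big)^h,
\]
which decays exponentially in $h$. So $g(h)/p$ is bounded in terms of $K$
alone, and the claim gives (ii).
\end{proof}

Tokushige \cite{Tstab} conjectures that strong stability holds for all
$t\geq4$. Our estimates are too crude for such small values of $t$.

\end{document}
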